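\documentclass[letterpaper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\LMO}{LMO}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
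\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\begin{document}

\begin{center}
{\Large Making Frank-Wolfe Converge Linearly by Peeling Vertices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{center}
\begin{minipage}{0.85\textwidth}
\begin{center}\textbf{Abstract}\end{center}
{\small The Frank-Wolfe variants known to converge linearly on all polytopes either store a convex decomposition of the iterate or need more access to the polytope than linear minimization. The Boosted Frank-Wolfe algorithm does neither, but its linear rate rests on an assumption about its own trajectory. We show that this assumption cannot be removed. We then give an algorithm that needs no such assumption. It is deterministic, accesses the polytope only through the linear minimization oracle, stores a constant number of vectors, and converges linearly on every polytope for every smooth convex function with quadratic growth. In dimension $n$, it uses $\cO(\sqrt{\kappa}\ln(1/\epsilon))$ gradients and $\cO((\kappa+n)n^2(D/\xi)^2\ln(1/\epsilon))$ oracle calls, where $\kappa$ is the condition number, $D$ the diameter, and $\xi$ the vertex-facet distance. A randomized version adapts to the optimal face.}
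\end{minipage}
\end{center}

\section{Introduction}

Let $\cP$ be a polytope of dimension $n\geq1$ in a Euclidean space $\cH$ and let $f:\cH\to\mathbb{R}$ be smooth and convex. We study the problem
\begin{align}
 \min_{x\in\cP}f(x)\label{pb}
\end{align}
when $\cP$ is available only through a linear minimization oracle. The Frank-Wolfe algorithm (FW) \citep{fw56} is designed for this setting. It keeps a constant number of vectors in memory and converges at the rate $\cO(1/t)$. For strongly convex $f$, its rate is linear if the solution lies in the relative interior of $\cP$ \citep{gm86}, but not in general \citep{canon68}.

Linear rates that hold wherever the solution lies have been obtained in two ways. Let $\kappa$ be the condition number of $f$, let $D$, $W$, and $\xi$ be the diameter, pyramidal width, and vertex-facet distance of $\cP$, and let $d$ be the dimension of the optimal face (see Section~\ref{sec:notation}). The first way is to store the iterate as a convex combination of vertices, as in \citet{garber16} and in the Away-Step Frank-Wolfe algorithm (AFW). The number of oracle calls of AFW is:
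\begin{enumerate}
 \item $\cO(\kappa(D/W)^2\ln(1/\epsilon))$ \citep{lacoste15,pena19},
 \item $\cO(\kappa n^2(D/\xi)^2\ln(1/\epsilon))$ in the analysis of \citet{beck17}, who keep the decomposition down to $\cO(n)$ vertices.
\end{enumerate}
The second way avoids the decomposition by reading the inequalities that define $\cP$, in order to minimize over faces and to find feasible step-sizes. It gives:
\begin{enumerate}
 \item linear rates on structured polytopes \citep{garber16dicg} and on general ones \citep{bashiri17,wirth24},
 \item most recently, $\cO(\kappa(d+1)(D/\xi)^2\ln(1/\epsilon))$ calls to a face-constrained oracle, for polytopes given by equations and nonnegativity constraints, with $\xi$ measured in these coordinates \citep{garber26}.
\end{enumerate}
As \citet{garber26} points out, minimizing over faces is in general a stronger black-box requirement than minimizing over $\cP$. Cutting-plane methods are a third option, but they store matrices. Their linear-memory version, which works with a separation oracle, has a complexity of the form $(\ln(1/\epsilon))^{\cO(n)}$ \citep{blanchard23}.

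The Boosted Frank-Wolfe algorithm (BoostFW) of \citet{cp20} uses only the plain oracle and stores no decomposition. Their Theorem~3.4 gives the rate $\cO(\exp(-\delta^2\omega t^p/\kappa))$, where $\delta$ is a tolerance parameter, \emph{provided that} at least $\omega t^p$ of the first $t$ iterations improve on the FW direction and have step-size less than $1$. Without this assumption the known rate is $\cO(1/t)$, including in the recent analysis of \citet{nandhan26}. We are not aware of any method that is proved to converge linearly on all polytopes with the plain oracle and a constant number of vectors.

\paragraph{Contributions.} We first show that for every choice of its parameters, BoostFW can fail to converge at any rate $\cO(1/t^{1+\alpha})$ with $\alpha>0$, even for $f=\|\cdot\|^2/2$ on a simplex containing the origin. We then propose the \emph{Peeled Frank-Wolfe} algorithm (PeelFW), which also uses the plain oracle and $\cO(1)$ vectors, and we prove that it converges linearly on every polytope under quadratic growth. Nothing is assumed about the trajectory, the location or uniqueness of the solution, or strict complementarity. The deterministic version needs
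\begin{align*}
 \cO\left(\sqrt{\kappa}\ln\frac1\epsilon\right)\text{ gradients}\qquad\text{and}\qquad\cO\left((\kappa+n)\frac{n^2D^2}{\xi^2}\ln\frac1\epsilon\right)\text{ oracle calls}.
\end{align*}
The first bound is that of accelerated gradient descent. The second equals the bound of \citet{beck17} for AFW when $\kappa\geq n$. We also give a randomized version whose complexity has no explicit dependence on $n$, a version whose oracle complexity grows like $\sqrt\kappa$ up to a logarithm, and a version that knows only $D$ and the smoothness constant. We do not match the bound $\kappa(D/W)^2$ in general; see Section~\ref{sec:final}.

\paragraph{Outline.} Section~\ref{sec:prelim} fixes the notation and recalls two uses of FW as a subroutine. Section~\ref{sec:peel} contains the lower bound for BoostFW, the design of PeelFW, and its convergence rates. Section~\ref{sec:final} discusses what remains open. The proofs are in Appendix~\ref{apx:proofs}.

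\section{Preliminaries}
\label{sec:prelim}

Let $\cV$ be the set of vertices of $\cP$ and let $D$ be its diameter, or any known upper bound on it. Given $c\in\cH$, the oracle returns a vertex $\LMO(c)\in\argmin_{v\in\cV}\langle c,v\rangle$, with an arbitrary fixed rule for ties. Apart from calls to $\LMO$ and $\nabla f$, our procedures perform only linear combinations, inner products, and operations on scalars, in exact arithmetic.

\subsection{Notation and definitions}
\label{sec:notation}

We write $\llbracket i,j\rrbracket$ for $\{i,\ldots,j\}$ and $\cB(x,r)$ for the closed ball with center $x$ and radius $r$. Let $f^*$ and $\cX^*$ be the optimal value and the solution set of Problem~\eqref{pb}. The \emph{optimal face} $\cF^*$ is the smallest face of $\cP$ containing $\cX^*$, and $d:=\dim\cF^*$. We say that a differentiable function $f$:
\begin{enumerate}
 \item is $L$-smooth if $f(y)\leq f(x)+\langle\nabla f(x),y-x\rangle+\frac L2\|y-x\|^2$ for all $x,y\in\cP$,
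 \item has $\mu$-quadratic growth if $f(x)-f^*\geq\frac\mu2\dist(x,\cX^*)^2$ for all $x\in\cP$.
\end{enumerate}
From now on $f$ is convex and satisfies both conditions, with $0<\mu\leq L$, and $\kappa:=L/\mu$. Quadratic growth holds for strongly convex functions and, more generally, for $x\mapsto g(Ax)+\langle b,x\rangle$ with $g$ strongly convex \citep{beck17}, which includes least squares. \citet{cp20} assume gradient domination on $\cH$ instead. Neither condition implies the other in general. However, gradient domination implies quadratic growth when the unconstrained minimizers lie in $\cP$ \citep{karimi16}, which is the situation that motivates BoostFW.

For a facet $\cG$ of $\cP$, let $s_\cG$ be the affine function on $\aff\cP$ that coincides with $\dist(\cdot,\aff\cG)$ on $\cP$. It is $1$-Lipschitz, and $\cP$ is the set where all the $s_\cG$ are nonnegative. For a nonempty face $\cF\neq\cP$, define
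\begin{align*}
 \Phi(\cF):=\dist(\aff\cF,\conv(\cV\setminus\cF)),
\end{align*}
and let $\Phi(\cP):=+\infty$. The \emph{vertex-facet distance} and the \emph{facial distance} of $\cP$ are
\begin{align*}
 \xi:=\min_{\cG\text{ facet}}\ \min_{v\in\cV\setminus\cG}s_\cG(v)
 \qquad\text{and}\qquad
 W:=\min_{\varnothing\neq\cF\neq\cP\text{ face}}\dist(\cF,\conv(\cV\setminus\cF)).
\end{align*}
The facial distance equals the pyramidal width \citep[Theorem~2]{pena19}. The following comparisons serve only to interpret our bounds. The inequality $\xi\geq W$ appears in \citet{rademacher20}.

\begin{fact}
\label{fact:constants}
Every nonempty face $\cF\neq\cP$ satisfies $\Phi(\cF)\geq\max\{W,\xi/(n-\dim\cF)\}$, and $\xi\geq W$.
\end{fact}

\subsection{The Frank-Wolfe algorithm as a subroutine}
\label{sec:fw}

Applied to $\frac12\|\cdot-q\|^2$ with step-size $1/(t+1)$, FW becomes the \emph{herding} recursion \citep{welling09,bach12}
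\begin{align}
 r_0:=0,\qquad v_t:=\LMO(r_t),\qquad r_{t+1}:=r_t+v_t-q.\label{herding}
\end{align}
The mean of $v_0,\ldots,v_{T-1}$ is $q+r_T/T$, so a small $r_T$ certifies that $q$ is close to $\cP$.

FW can also compute the projections in an accelerated gradient method. This is the conditional gradient sliding method of \citet{lan16}, which Algorithm~\ref{alg:slide} runs on a \emph{copy} $\cQ=a+\sigma\cP$ with $\sigma>0$. A linear minimization over $\cQ$ takes one oracle call and returns $a+\sigma\LMO(c)$. The positive integers $N$ and $T$ are parameters.

\begin{algorithm}[h]
\caption{$\textsc{Slide}(x,a,\sigma)$}
\label{alg:slide}
\begin{algorithmic}[1]
\STATE $z_0\leftarrow x$, $\bar z_0\leftarrow x$
\FOR{$j=1$ \textbf{to} $N$}
\STATE $\gamma_j\leftarrow2/(j+1)$, \quad $m_j\leftarrow(1-\gamma_j)\bar z_{j-1}+\gamma_jz_{j-1}$
\STATE $p_j\leftarrow z_{j-1}-j\nabla f(m_j)/(2L)$
\STATE run FW on $\frac12\|\cdot-p_j\|^2$ over $\cQ=a+\sigma\cP$, from $z_{j-1}$ with step-size $2/(t+2)$, until an iterate $z_j$ satisfies $\max_{z\in\cQ}\langle z_j-p_j,z_j-z\rangle\leq\sigma^2D^2/(2NT)$\label{line:inner}
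\STATE $\bar z_j\leftarrow(1-\gamma_j)\bar z_{j-1}+\gamma_jz_j$
\ENDFOR
\RETURN $\bar z_N$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:slide}
Let $\cQ=a+\sigma\cP\subseteq\cP$, $x\in\cQ$, and $x^*\in\cX^*\cap\cQ$. Suppose that $\|x-x^*\|\leq R$ and $\sigma D\leq\frac{16}{15}\sqrt TR$. Then Algorithm~\ref{alg:slide} uses $N$ gradients and at most $15N^2T$ oracle calls, and it returns $x^+\in\cQ$ with
\begin{align*}
 f(x^+)-f^*\leq\frac{9LR^2}{2N^2}\qquad\text{and}\qquad\|x^+-x\|\leq\frac52R.
\end{align*}
\end{lemma}

\section{Peeling Frank-Wolfe}
\label{sec:peel}

\subsection{Motivation}
\label{sec:motivation}

An iteration of BoostFW moves towards a convex combination of boundedly many vertices. Weight that was once given to a vertex outside $\cF^*$ can only be diluted by later steps, and this is too slow.

\begin{theorem}[Lower bound for BoostFW]
\label{th:lower}
For every tolerance $\delta\in\left]0,1\right[$, there exist a simplex $\cP\ni0$ and an input point with the following property. For $f=\frac12\|\cdot\|^2$ and any cap on the number of pursuit rounds, the iterates of BoostFW with short steps or line search satisfy
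\begin{align*}
 \limsup_{t\to\infty}\,t^{1+\alpha}(f(x_t)-f^*)=+\infty\qquad\text{for all }\alpha>0.
\end{align*}
\end{theorem}

Here $\kappa=1$ and the gradient vanishes at the solution. Thus the trajectory assumption of \citet[Theorem~3.4]{cp20} fails on this instance for all $\omega$ and $p$ once the horizon is large enough. The proof adapts the classical argument for FW \citep{canon68}.

AFW removes misplaced weight afterwards, which is why it needs the decomposition. We will instead assign weight permanently only after proving that it is not misplaced. By Lemma~\ref{lem:slide}, the distance to $\cX^*$ can be reduced by a constant factor at a fixed cost if we know a copy of $\cP$ that contains a solution and has diameter proportional to that distance. A copy is stored as one vector and one scalar. It remains to shrink it without losing the solutions.

Shrinking feasible sets underlie the local oracles of \citet{garber16} and \citet{lan13}, and \citet{wang25} use copies of the simplex. These works rely on a decomposition, a stronger oracle, or an explicit formula. Our task is to build the copies from the plain oracle.

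\subsection{Localization via vertex peeling}
\label{sec:peeling}

Define the \emph{weight} of $v\in\cV$ in $y\in\cP$ as
\begin{align*}
 \wt(v,y):=\sup\{\lambda\in\left[0,1\right[\ \mid y\in\lambda v+(1-\lambda)\cP\}.
\end{align*}
By Carath\'eodory's theorem, some vertex has weight at least $1/(n+1)$. The usual constructive proof removes one vertex at a time and uses exact ratio tests \citep{gls88}. The next lemma allows us to work with a fixed accuracy instead.

\begin{lemma}
\label{lem:weight}
Let $v\in\cV$ and $y,y'\in\cP$. Then $y\in\lambda v+(1-\lambda)\cP$ for all $\lambda\in\left[0,1\right[$ with $\lambda\leq\wt(v,y)$, and
\begin{align*}
 |\wt(v,y)-\wt(v,y')|\leq\|y-y'\|/\xi.
\end{align*}
\end{lemma}

In particular, if $\wt(v,y)\geq2\theta$, then $\theta v+(1-\theta)\cP$ contains all of $\cP\cap\cB(y,\theta\xi)$. We call the passage to this smaller copy \emph{peeling} $v$. The inclusion is exact, so errors do not accumulate over successive peels.

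Algorithm~\ref{alg:test} decides whether $v$ can be peeled. It removes weight $3\theta$ of $v$ from $y$ and runs~\eqref{herding} on the remainder, until it either approximates this point or separates it from $\cP$. This use of the oracle is standard \citep{mirrokni15,garber17}.

\begin{algorithm}[h]
\caption{$\textsc{Test}(v,y)$}
\label{alg:test}
\begin{algorithmic}[1]
\STATE $q\leftarrow(y-3\theta v)/(1-3\theta)$, \quad $r_0\leftarrow0$
\FOR{$t=0$ \textbf{to} $T-1$}
\STATE $v_t\leftarrow\LMO(r_t)$
\STATE \textbf{if} $\langle r_t,v_t-q\rangle>D^2$ \textbf{then return} \emph{reject} and $h=r_t/\langle r_t,v-v_t\rangle$
\STATE $r_{t+1}\leftarrow r_t+v_t-q$
\ENDFOR
\RETURN \emph{accept} and $h=0$
\end{algorithmic}
\end{algorithm}

We will require that
\begin{align}
 N\geq9\sqrt\kappa,\qquad0<\theta\leq\frac1{16},\qquad T\geq\left(\frac{4D}{\theta\xi}\right)^2.\label{params}
\end{align}

\begin{proposition}
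\label{prop:test}
Assume~\eqref{params} and let $v\in\cV$ and $y\in\cP$.
\begin{enumerate}
 \item If $\wt(v,y)\geq3\theta$, then the test accepts.
 \item If the test accepts, then $\wt(v,y)\geq2\theta$.
 \item If the test rejects, then $\|h\|\leq8\theta\sqrt T/D$, and there is an affine function $\ell$ with gradient $h$ such that $\ell\geq0$ on $\cP$, $\ell(v)=1$, and $\ell(y)\leq3\theta$.
\end{enumerate}
\end{proposition}

PeelFW (Algorithm~\ref{alg:peel}) alternates between optimizing over the current copy and peeling it. The vertex to be tested is chosen by one of two rules.
\begin{itemize}
 \item[(D)] Take $v\leftarrow\LMO(c)$. The vector $c$ is a discounted sum of the separating directions found so far, and it steers the oracle away from vertices of small weight.
 \item[(R)] Draw $\tau$ uniformly from $\llbracket0,T-1\rrbracket$, run~\eqref{herding} with $q=y$, and take $v\leftarrow v_\tau$.
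\end{itemize}

\begin{algorithm}[h]
\caption{Peeled Frank-Wolfe (PeelFW)}
\label{alg:peel}
\textbf{Input:} Point $x_0\in\cP$, parameters $N,\theta,T$, rule (D) or (R).
\begin{algorithmic}[1]
\STATE $a\leftarrow0$, \quad $\sigma\leftarrow1$, \quad $c\leftarrow0$\hfill$\triangleright$ the copy is $\cQ=a+\sigma\cP$
\FOR{$k=0,1,2,\ldots$}
\STATE $x_{k+1}\leftarrow\textsc{Slide}(x_k,a,\sigma)$
\STATE $c\leftarrow c/8$\label{line:damp}
\WHILE{$(1-\theta)\sigma\geq3^{-(k+1)}\sqrt T$}\label{line:while}
\STATE $y\leftarrow(x_{k+1}-a)/\sigma$
\STATE choose $v$ by the rule, and run $\textsc{Test}(v,y)$ to obtain an answer and $h$
\STATE $c\leftarrow(1-\theta)c+h$\label{line:c}
\STATE \textbf{if} the test accepts \textbf{then} $a\leftarrow a+\theta\sigma v$ and $\sigma\leftarrow(1-\theta)\sigma$\hfill$\triangleright$ peel $v$
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

Each loop of the three algorithms needs only the latest values of its variables, so PeelFW stores $\cO(1)$ vectors and scalars. The following properties hold whichever vertices are tested. Let $R_k:=3^{-k}D$.

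\begin{proposition}
\label{prop:invariants}
Assume~\eqref{params}. At all times, $a\in(1-\sigma)\cP$ and $\cQ\subseteq\cP$. In every iteration $k$ that is reached:
\begin{enumerate}
 \item $\textsc{Slide}$ uses $N$ gradients and at most $15N^2T$ oracle calls,
 \item $f(x_{k+1})-f^*\leq\frac\mu2R_{k+1}^2$, $\dist(x_{k+1},\cX^*)\leq R_{k+1}$, and $\|x_{k+1}-x_k\|\leq\frac52R_k$,
 \item $\cP\cap\cB(x_{k+1},4R_{k+1})\subseteq\cQ$ from the computation of $x_{k+1}$ to the end of the iteration; in particular, $y\in\cP$ in every test.
\end{enumerate}
Moreover, the first $k$ iterations contain at most $k\ln(3)/\theta$ peels.
\end{proposition}

\subsection{Convergence analysis}
\label{sec:cv}

By Proposition~\ref{prop:invariants}, it only remains to bound the number of rejections. For rule (D) we use a volume argument: the vector $c$ determines a truncation of the cone over $\cP$, and each rejection reduces its volume by a constant factor. Such potentials are familiar from rescaling algorithms for linear programming \citep{dunagan08}. Ours is the characteristic function of the cone, as in the theory of the universal barrier \citep{guler96}. It is never computed.

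\begin{theorem}[Deterministic rate]
\label{th:det}
Let $\cP$ be any polytope and let $f$ be convex and $L$-smooth with $\mu$-quadratic growth. Run PeelFW with rule (D), with parameters satisfying~\eqref{params} and $\theta\leq1/(16(n+1))$. Then for all $k\geq1$,
\begin{align}
 f(x_k)-f^*\leq\frac{\mu D^2}2\,9^{-k},\label{rate}
\end{align}
and the first $k$ iterations use $kN$ gradients and at most $k(15N^2+8/\theta)T$ oracle calls.
\end{theorem}

With rule (R), each test accepts with probability at least $1/2$, and only the dimension of the optimal face matters.

\begin{theorem}[Face-dependent rate]
\label{th:rand}
Under the same assumptions on $\cP$ and $f$, run PeelFW with rule (R), with parameters satisfying~\eqref{params}, $\theta\leq1/(16(d+1))$, and $T\geq(8D/\Phi(\cF^*))^2$. Then~\eqref{rate} holds for all $k\geq1$ with probability one. The first $k$ iterations use $kN$ gradients and at most $k(15N^2+8/\theta)T$ oracle calls in expectation.
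\end{theorem}

To state the resulting complexities, let
\begin{align*}
 \rho:=\min\left\{\frac\xi{d+1},\Phi(\cF^*)\right\}\geq\max\left\{\frac\xi{n+1},\frac W{d+1}\right\},
\end{align*}
where the inequality follows from Fact~\ref{fact:constants}.

\begin{corollary}
\label{cor:lmo}
Let $0<\epsilon\leq\mu D^2/2$. With $\cO(1)$ stored vectors, a point $x\in\cP$ with $f(x)-f^*\leq\epsilon$ can be computed using $\cO(\sqrt\kappa\ln(\mu D^2/\epsilon))$ gradients and $\cO(C\ln(\mu D^2/\epsilon))$ oracle calls, for each of the following values of $C$:
\begin{enumerate}
 \item $C=(\kappa+n)n^2D^2/\xi^2$, deterministically,
 \item $C=(\kappa+d)D^2/\rho^2$, in expectation,
 \item $C=\sqrt\kappa\,n^3(D^2/\xi^2)\ln(2\kappa nD/\xi)$, deterministically.
\end{enumerate}
\end{corollary}

\begin{remark}
On the standard simplex, $D=\sqrt2$, $\xi\geq1$, and $\Phi(\cF^*)\geq1/\sqrt{d+1}$. Hence (ii) gives $C=\cO((\kappa+d)(d+1)^2)$ in any dimension. If $\cP\subset\mathbb{R}^m$ has vertices in $\{0,1\}^m$ and is defined by inequalities with coefficients in $\{0,\pm1\}$, then $D\leq\sqrt m$ and $\xi\geq1/\sqrt m$, so all three bounds are polynomial in $m$ and $\kappa$. This covers matroid and matching polytopes, which can have exponentially many facets.
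\end{remark}

The parameters above depend on constants that are rarely known. A universal search in the style of \citet{levin73} removes this dependence and keeps the rate linear.

\begin{corollary}
\label{cor:free}
Suppose that only $L$ and $D$ are known and that $f$ can be evaluated. Let $C$ and $\epsilon$ be as in Corollary~\ref{cor:lmo}(i) or (ii). There is an algorithm storing $\cO(1)$ vectors whose best point has primal gap at most $\epsilon$ after $\cO(C\ln^4(2C)\ln(\mu D^2/\epsilon))$ calls to $f$, $\nabla f$, and $\LMO$, deterministically in case (i) and in expectation in case (ii).
\end{corollary}

\section{Final remarks}
\label{sec:final}

Linear convergence on polytopes requires neither a decomposition of the iterate nor access to faces or inequalities. BoostFW does not achieve it in general, but PeelFW does so with the same oracle and the same order of memory. Our results are restricted to polytopes. Over general convex sets, no method based on linear minimization has a linear rate that is independent of the dimension and the geometry \citep{lan13}.

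The strongest statement one could hope for is that the bound $\cO(\kappa(D/W)^2\ln(1/\epsilon))$ of AFW is attainable with $\cO(1)$ vectors. We have neither proved nor disproved it. The bound of Corollary~\ref{cor:lmo}(ii) exceeds it by a factor $\cO((d+1)^2(1+d/\kappa))$ at most, so the two agree when the optimal face has bounded dimension. The loss has two sources: weights of order $1/(d+1)$ must be certified, and each test certifies a single vertex. Finally, this is a complexity result. We have not optimized the constants, and we make no claim about practical performance.

\appendix

\section{Proofs}
\label{apx:proofs}

\subsection{Preliminaries}

\begin{proof}[Proof of Fact~\ref{fact:constants}]
Choose $n-\dim\cF$ facets whose affine hulls intersect in $\aff\cF$. The sum of their functions $s_\cG$ is $(n-\dim\cF)$-Lipschitz, vanishes on $\aff\cF$, and is at least $\xi$ on $\cV\setminus\cF$. Hence $\Phi(\cF)\geq\xi/(n-\dim\cF)$.

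For the bound by $W$ we follow the cancellation argument of \citet{pena19}. Let $p\in\conv(\cV\setminus\cF)$ and $z\in\aff\cF$. Consider the representations
\begin{align*}
 p-z=\sum_{v\in\cV}\alpha_vv-\sum_{v\in\cV\cap\cF}\beta_vv,\qquad\alpha,\beta\geq0,\qquad\sum_v\alpha_v=\sum_v\beta_v=:\lambda,\qquad\sum_{v\notin\cF}\alpha_v\geq1.
\end{align*}
One is obtained by writing $z$ as an affine combination of vertices of $\cF$ and moving the negative coefficients into $\alpha$. Take a representation that minimizes $\lambda\geq1$, which is a linear program. Let $\cF'\subseteq\cF$ be the face whose relative interior contains $z':=\sum_v\beta_vv/\lambda$. Then $z'$ has a decomposition with positive coefficients on all vertices of $\cF'$. If $\alpha_v>0$ for some $v\in\cF'$, we could use this decomposition and cancel a multiple of $v$, which would decrease $\lambda$. Hence $\sum_v\alpha_vv/\lambda\in\conv(\cV\setminus\cF')$ and $\|p-z\|\geq\lambda W\geq W$. Finally, $\xi$ is the minimum of $\Phi$ over the facets, so $\xi\geq W$.
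\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
We use \citet[Theorem~2]{jaggi13}: for a convex $1$-smooth function on a compact convex set of diameter at most $\Delta$, and for $M\geq2$, one of the iterates $1,\ldots,M$ of FW with step-size $2/(t+2)$ has duality gap at most $27\Delta^2/(4(M+2))$. With $\Delta=\sigma D$ and $M=14NT$, Line~\ref{line:inner} ends within $14NT+1\leq15NT$ oracle calls. This gives the counts. All the points $z_j,\bar z_j,m_j$ lie in $\cQ$.

The rest is the analysis of \citet{lan16}. Let $g_j:=\nabla f(m_j)$, $e_j:=f(\bar z_j)-f^*\geq0$, and $\eta:=\sigma^2D^2/(2NT)$. Since $\bar z_j-m_j=\gamma_j(z_j-z_{j-1})$, smoothness and convexity give
\begin{align*}
 e_j\leq(1-\gamma_j)e_{j-1}+\gamma_j\langle g_j,z_j-x^*\rangle+\frac{L\gamma_j^2}2\|z_j-z_{j-1}\|^2.
\end{align*}
The stopping condition of Line~\ref{line:inner}, evaluated at $z=x^*$, gives
\begin{align*}
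 j\langle g_j,z_j-x^*\rangle\leq2L\eta+L\left(\|z_{j-1}-x^*\|^2-\|z_j-x^*\|^2-\|z_j-z_{j-1}\|^2\right).
\end{align*}
Multiply the first inequality by $A_j:=j(j+1)/2$. As $A_j(1-\gamma_j)=A_{j-1}$, $A_j\gamma_j=j$, and $A_j\gamma_j^2\leq2$, we obtain
\begin{align*}
 A_je_j+L\|z_j-x^*\|^2\leq A_{j-1}e_{j-1}+L\|z_{j-1}-x^*\|^2+2L\eta.
\end{align*}
Now $A_0=0$ and $2N\eta=\sigma^2D^2/T\leq\frac54R^2$. Thus $A_je_j+L\|z_j-x^*\|^2\leq\frac94LR^2$ for all $j\leq N$. This gives $e_N\leq9LR^2/(2N^2)$ and $\|z_j-x^*\|\leq\frac32R$ for all $j$. Since $\bar z_N$ is a convex combination of the $z_j$, we conclude that $\|\bar z_N-x\|\leq\frac52R$.
\end{proof}

\subsection{Lower bound for BoostFW}

\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $m:=\lfloor1/\delta\rfloor+1$. We use the following properties of BoostFW \citep[Algorithm~2, Proposition~3.1, and the proof of Corollary~3.6]{cp20}. Given an input point $y$, it starts at $x_0=\LMO(\nabla f(y))$. It then sets $x_{t+1}=x_t+\gamma_tg_t$, where $x_t+g_t$ is a convex combination of at most $m$ vertices and $\langle\nabla f(x_t),g_t\rangle\leq0$. For $f=\frac12\|\cdot\|^2$, both step-size strategies give $\gamma_t=\min\{-\langle x_t,g_t\rangle/\|g_t\|^2,1\}$. Hence
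\begin{align}
 f(x_t)-f(x_{t+1})\geq\gamma_t^2\|g_t\|^2/2.\label{descent}
\end{align}

Let $M:=6m$ and let $e_1,\ldots,e_{M+1}$ be the standard basis of $\mathbb{R}^{M+1}$. Define
\begin{align*}
 b_i:=e_i-\frac1M\sum_{j=1}^Me_j\quad\text{for }i\in\llbracket1,M\rrbracket,\qquad b_0:=-\frac2Mb_1+\frac1Me_{M+1},
\end{align*}
and $\cP:=\conv(b_0,\ldots,b_M)$. This is a simplex, and the unique decomposition of $0$ is the mean of $b_1,\ldots,b_M$. Take $y=b_1$. Since $\langle b_1,b_0\rangle=-\frac2M(1-\frac1M)<-\frac1M\leq\langle b_1,b_i\rangle$ for $i\geq1$, we have $x_0=b_0$. By~\eqref{descent}, $\|x_t\|^2\leq\|b_0\|^2\leq5/M^2$ for all $t$.

Let $h_t$ be the last coordinate of $x_t$. Then $h_0>0$ and $h_{t+1}\geq(1-\gamma_t)h_t$. If $h_t>0=h_{t+1}$, then $\gamma_t=1$ and $x_{t+1}$ is a convex combination of at most $m$ of $b_1,\ldots,b_M$. This forces $\|x_{t+1}\|^2\geq1/m-1/M=5/M$, a contradiction. So $h_t>0$ for all $t$.

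Suppose that $f(x_t)=\cO(t^{-1-\alpha})$ for some $\alpha>0$. The convex combinations of at most $m$ vertices form a compact set that does not contain $0$. Since $x_t\to0$, there is $\beta>0$ with $\|g_t\|\geq\beta$ for all large $t$. By~\eqref{descent} and the Cauchy-Schwarz inequality, for all large $j$,
\begin{align*}
 \sum_{t=2^j}^{2^{j+1}-1}\gamma_t\leq\frac1\beta\sqrt{2^{j+1}f(x_{2^j})}=\cO(2^{-\alpha j/2}).
\end{align*}
Thus $\sum_t\gamma_t<\infty$. Together with $h_{t+1}\geq(1-\gamma_t)h_t$ and $h_t>0$, this implies $\inf_th_t>0$, which contradicts $x_t\to0$.
\end{proof}

\subsection{Localization via vertex peeling}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
For $\lambda\in\left[0,1\right[$, the point $(y-\lambda v)/(1-\lambda)$ is in $\cP$ if and only if $s_\cG(y)\geq\lambda s_\cG(v)$ for all facets $\cG$. This proves the first claim and the formula
\begin{align*}
 \wt(v,y)=\min\left\{1,\min_{\cG\not\ni v}\frac{s_\cG(y)}{s_\cG(v)}\right\}.
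\end{align*}
Each ratio is $(1/\xi)$-Lipschitz in $y$, and so is the minimum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
We have $(1-3\theta)(v_t-q)=(1-3\theta)v_t+3\theta v-y$, a difference of two points of $\cP$. Hence $\|v_t-q\|\leq\frac{16}{13}D\leq\sqrt2D$. At every step that does not reject,
\begin{align*}
 \|r_{t+1}\|^2=\|r_t\|^2+2\langle r_t,v_t-q\rangle+\|v_t-q\|^2\leq\|r_t\|^2+4D^2.
\end{align*}
So every computed $r_t$ satisfies $\|r_t\|\leq2D\sqrt T$.
\begin{enumerate}
 \item By Lemma~\ref{lem:weight}, $q\in\cP$. Hence $\langle r_t,v_t-q\rangle\leq0$ for all $t$.
 \item The mean $p\in\cP$ of $v_0,\ldots,v_{T-1}$ satisfies $\|p-q\|=\|r_T\|/T\leq2D/\sqrt T\leq\theta\xi$. The point $y':=3\theta v+(1-3\theta)p$ satisfies $\wt(v,y')\geq3\theta$ and $\|y-y'\|\leq\theta\xi$. We conclude by Lemma~\ref{lem:weight}.
 \item Suppose that step $t$ rejects and let $\lambda(z):=\langle r_t,z-v_t\rangle$. Then $\lambda\geq0$ on $\cP$ and $\lambda(q)<-D^2$, so
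 \begin{align*}
  0\leq\lambda(y)=3\theta\lambda(v)+(1-3\theta)\lambda(q)\leq3\theta\lambda(v)-\tfrac{13}{16}D^2.
 \end{align*}
 Hence $\lambda(v)\geq D^2/(4\theta)$ and $\lambda(y)\leq3\theta\lambda(v)$. The function $\ell:=\lambda/\lambda(v)$ has gradient $h$, and $\|h\|\leq2D\sqrt T\cdot4\theta/D^2=8\theta\sqrt T/D$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:invariants}]
The relation $a\in(1-\sigma)\cP$ holds initially and is preserved by a peel, by convexity. It implies $\cQ\subseteq\cP$. We show by induction that at the start of iteration $k$,
\begin{align}
 \dist(x_k,\cX^*)\leq R_k,\qquad\cP\cap\cB(x_k,4R_k)\subseteq\cQ,\qquad\sigma D\leq\tfrac{16}{15}\sqrt TR_k.\label{induction}
\end{align}
This is clear for $k=0$. Assume it for $k$. Then $x_k$ and the solution nearest to it are in $\cQ$, so Lemma~\ref{lem:slide} applies with $R=R_k$. It gives (i), $\|x_{k+1}-x_k\|\leq\frac52R_k$, and
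\begin{align*}
 f(x_{k+1})-f^*\leq\frac{9LR_k^2}{2\cdot81\kappa}=\frac\mu2R_{k+1}^2.
\end{align*}
Quadratic growth completes the proof of (ii).

Since $\frac52R_k+4R_{k+1}\leq4R_k$, the inclusion in (iii) holds when the while loop is reached. Suppose that it holds before a test, so that $y\in\cP$. By Line~\ref{line:while},
\begin{align}
 R_{k+1}/\sigma\leq D/\sqrt T\leq\theta\xi/4.\label{scale}
\end{align}
A rejection does not change $\cQ$. If the test accepts, then $\wt(v,y)\geq2\theta$ by Proposition~\ref{prop:test}. Let $x'\in\cP\cap\cB(x_{k+1},4R_{k+1})$ and $y':=(x'-a)/\sigma\in\cP$. By~\eqref{scale}, $\|y'-y\|\leq\theta\xi$, so Lemma~\ref{lem:weight} gives $y'\in\theta v+(1-\theta)\cP$. Thus $x'\in a+\theta\sigma v+(1-\theta)\sigma\cP$, which is the new copy. This proves (iii). When the loop ends, $(1-\theta)\sigma<3^{-(k+1)}\sqrt T$, so~\eqref{induction} holds for $k+1$.

Finally, Line~\ref{line:while} ensures that $\sigma\geq3^{-k}$ throughout the first $k$ iterations. After $A$ peels, $\sigma=(1-\theta)^A\leq e^{-\theta A}$. Hence $A\leq k\ln(3)/\theta$.
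\end{proof}

\subsection{Convergence analysis}

Let $\cK:=\{(tz,t)\mid t\geq0,z\in\cP\}$. This is a closed convex cone of dimension $n+1$, and we equip its span with the Lebesgue measure. An affine function $u$ on $\cH$ defines a linear function $\hat u$ on $\cH\times\mathbb{R}$ by $\hat u(tz,t)=tu(z)$. If $u>0$ on $\cP$, let
\begin{align*}
 Z(u):=\int_\cK e^{-\hat u}\in\left]0,+\infty\right[.
\end{align*}
Then $Z(\alpha u)=\alpha^{-(n+1)}Z(u)$ for $\alpha>0$, and $Z(u)\geq Z(u')$ if $u\leq u'$ on $\cP$.

\begin{lemma}
\label{lem:volume}
Let $u$ and $\ell$ be affine, with $u>0$ and $\ell\geq0$ on $\cP$. Then for all $v\in\cP$,
\begin{align*}
 Z(u+\ell)\leq\frac{u(v)}{u(v)+\ell(v)}Z(u).
\end{align*}
\end{lemma}

\begin{proof}
Let $\hat v:=(v,1)\in\cK$. A line parallel to $\hat v$ that meets $\cK$ does so in a half-line $\{p+t\hat v\mid t\geq0\}$, because $\cK$ is a closed convex cone on which the last coordinate is nonnegative. Since $\hat\ell(p)\geq0$,
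\begin{align*}
 \int_0^\infty e^{-(\hat u+\hat\ell)(p+t\hat v)}\,\mathrm{d}t\leq\frac{e^{-\hat u(p)}}{u(v)+\ell(v)}=\frac{u(v)}{u(v)+\ell(v)}\int_0^\infty e^{-\hat u(p+t\hat v)}\,\mathrm{d}t.
\end{align*}
We integrate over these lines by Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:det}]
We will show that the first $k$ iterations contain at most $4k/\theta$ tests. Then every while loop ends. Each test costs at most $T+1\leq2T$ oracle calls including the choice of $v$, so the theorem follows from Proposition~\ref{prop:invariants}.

\emph{An auxiliary function.} We follow an affine function $u$ whose gradient is $c$. Initially $u\equiv1$. Line~\ref{line:damp} replaces $u$ with $u/8$. Line~\ref{line:c} replaces $u$ with $(1-\theta)u$ after an acceptance, and with $(1-\theta)u+\ell$ after a rejection, where $\ell$ is given by Proposition~\ref{prop:test}(iii). By induction, $u>0$ on $\cP$ and
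\begin{align}
 \|c\|\leq8\sqrt T/D.\label{lip}
\end{align}
We claim that in iteration $j$, whenever Line~\ref{line:while} is evaluated,
\begin{align}
 u(y)\leq3,\qquad\text{where }y=(x_{j+1}-a)/\sigma\in\cP.\label{three}
\end{align}
A rejection leaves $y$ unchanged and preserves~\eqref{three}, since $3(1-\theta)+\ell(y)\leq3$. An acceptance replaces $y$ with $y':=(y-\theta v)/(1-\theta)$, and $(1-\theta)u(y')=u(y)-\theta u(v)\leq3$. It remains to check the first evaluation in iteration $j$. If no test has been run so far, then $u$ is a constant at most $1$. Otherwise an earlier while loop was entered and ended with a peel, so $\sigma\geq3^{-j}\sqrt T$. Replacing $x_j$ with $x_{j+1}$ then moves $y$ by at most $\frac52R_j/\sigma\leq\frac52D/\sqrt T$. By~\eqref{lip}, this raises $u(y)$ to at most $23$, and Line~\ref{line:damp} restores~\eqref{three}.

\emph{Upper bound on the volume.} Line~\ref{line:damp} multiplies $Z(u)$ by $8^{n+1}$. An acceptance multiplies it by
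\begin{align*}
 (1-\theta)^{-(n+1)}\leq\exp\left(\frac{(n+1)\theta}{1-\theta}\right)\leq e^{1/15}.
\end{align*}
Under rule (D), the tested vertex minimizes $u$ over $\cP$, so $u(v)\leq u(y)\leq3$. By Lemma~\ref{lem:volume} applied to $(1-\theta)u$ and $\ell$, with $\ell(v)=1$, a rejection multiplies $Z(u)$ by at most $\frac34e^{1/15}\leq e^{-1/5}$. Consider an evaluation of Line~\ref{line:while} within the first $k$ iterations, after $A$ acceptances and $J$ rejections in total, with $A+J\geq1$. Then
\begin{align*}
 Z(u)\leq8^{(n+1)k}e^{A/15-J/5}Z(1).
\end{align*}

\emph{Lower bound on the volume.} Since a test has been run, Line~\ref{line:while} gives $\sqrt T\leq3^k$. By~\eqref{lip} and~\eqref{three}, $u\leq3+8\sqrt T\leq11\cdot3^k\leq33^k$ on $\cP$. Hence
\begin{align*}
 Z(u)\geq33^{-(n+1)k}Z(1).
\end{align*}

The two bounds give $J\leq A/3+5(n+1)k\ln(264)\leq A/3+28(n+1)k$. Since $A\leq k\ln(3)/\theta$ and $n+1\leq1/(16\theta)$, we conclude that $A+J\leq(\frac43\ln3+\frac74)k/\theta\leq4k/\theta$.
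\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rand}]
Consider a test in iteration $k$ and condition on the past. Let $v_0,\ldots,v_{T-1}$ be the vertices of~\eqref{herding} with $q=y$, and let $p$ be their mean. Since $y\in\cP$, we have $\langle r_t,v_t-y\rangle\leq0$ for all $t$. Hence $\|r_T\|^2\leq TD^2$ and
\begin{align}
 \|p-y\|\leq D/\sqrt T\leq\theta\xi/4.\label{mean}
\end{align}
Let $x^*$ be the solution nearest to $x_{k+1}$. By Proposition~\ref{prop:invariants}, $x^*=a+\sigma y^*$ for some $y^*\in\cP$, where $a\in(1-\sigma)\cP$. As $x^*$ belongs to the face $\cF^*$, so does $y^*$. By~\eqref{scale}, $\|y-y^*\|\leq D/\sqrt T$.

\emph{Vertices outside the optimal face.} Let $\alpha$ be the fraction of indices $t$ with $v_t\notin\cF^*$, and suppose that $\alpha>0$. Write $p=\alpha p'+(1-\alpha)p''$ with $p'\in\conv(\cV\setminus\cF^*)$ and $p''\in\cF^*$. The point $z:=(y^*-(1-\alpha)p'')/\alpha$ is in $\aff\cF^*$, and $p-y^*=\alpha(p'-z)$. Thus
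\begin{align*}
 \alpha\,\Phi(\cF^*)\leq\|p-y^*\|\leq2D/\sqrt T\leq\Phi(\cF^*)/4,
\end{align*}
so $\alpha\leq1/4$.

\emph{Vertices of small weight.} Let $\beta$ be the fraction of indices $t$ with $v_t\in\cF^*$ and $\wt(v_t,y)<3\theta$, and suppose that $\beta>0$. By Carath\'eodory's theorem in $\aff\cF^*$, the mean of these vertices is a convex combination of at most $d+1$ of them. So one of them, say $v$, satisfies $\wt(v,p)\geq\beta/(d+1)$. By Lemma~\ref{lem:weight} and~\eqref{mean},
\begin{align*}
 \frac\beta{d+1}\leq\wt(v,y)+\frac\theta4\leq\frac{13}4\theta,
\end{align*}
so $\beta\leq13/64<1/4$.

Therefore $\wt(v_\tau,y)\geq3\theta$ with probability at least $1/2$, in which case the test accepts by Proposition~\ref{prop:test}(i). Each peel thus takes at most $2$ tests in expectation, and each test costs at most $2T$ oracle calls including the choice of $v$. We conclude by Proposition~\ref{prop:invariants}.
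\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lmo}]
By~\eqref{rate}, $\cO(\ln(\mu D^2/\epsilon))$ iterations suffice. Let $N:=\lceil9\sqrt\kappa\rceil$. For (i), apply Theorem~\ref{th:det} with $\theta:=1/(16(n+1))$ and $T:=\lceil(64(n+1)D/\xi)^2\rceil$. For (ii), apply Theorem~\ref{th:rand} with $\theta:=1/(16(d+1))$ and $T:=\lceil(64D/\rho)^2\rceil$.

For (iii), use the parameters of (i), but carry out Line~\ref{line:inner} of Algorithm~\ref{alg:slide} with PeelFW instead of FW. The inner run uses $N=9$ and plain FW in its own Line~\ref{line:inner}, so the memory remains $\cO(1)$ vectors. Its objective $\varphi:=\frac12\|\cdot-p_j\|^2$ has $L=\mu=1$, and $\cQ$ has the same $n$ and $D/\xi$ as $\cP$. Let $z^*$ be the minimizer of $\varphi$ over $\cQ$. After $m$ iterations and $\cO(mT/\theta)$ oracle calls, Theorem~\ref{th:det} gives $z_j\in\cQ$ with $\varphi(z_j)-\varphi(z^*)\leq\sigma^2D^29^{-m}/2$, hence $\|z_j-z^*\|\leq\sigma D3^{-m}$. For all $z\in\cQ$,
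\begin{align*}
 \langle z_j-p_j,z_j-z\rangle=\langle z_j-z^*,z_j-z\rangle+\langle z^*-p_j,z_j-z^*\rangle+\langle z^*-p_j,z^*-z\rangle\leq2\sigma^2D^23^{-m}.
\end{align*}
Indeed, the first term is at most $\sigma^2D^23^{-m}$, the second is at most $\varphi(z_j)-\varphi(z^*)$ by convexity, and the third is nonpositive. So $m=\lceil\log_3(4NT)\rceil$ meets the stopping condition, with the outer value of $N$. This condition is all that the error analysis uses. The outer iterations then cost $\cO(NT\ln(4NT)/\theta)$ oracle calls each on average.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
To a triple $(i,j,l)$ of positive integers with sum $s$, associate $N=2^i$, $\theta=2^{-j-3}$, and $T=2^l$. In round $m=1,2,\ldots$, go through the triples with $s^4\leq2^m$. For each one, run PeelFW from $x_0$ for $\lfloor2^m/s^4\rfloor$ calls to $\nabla f$ and $\LMO$, and evaluate $f$ at its last iterate $x_k$. Keep the best point found so far. A run is abandoned if it would divide by zero. All iterates are feasible whatever the parameters, since $\cQ\subseteq\cP$ always holds. There are fewer than $s^2$ triples with sum $s$, so round $m$ makes $\cO(2^m)$ calls.

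Some triple with $s=\cO(\ln(2C))$ satisfies the hypotheses of the relevant theorem and has parameters within constant factors of those used for Corollary~\ref{cor:lmo}. After $B=\cO(C\ln(\mu D^2/\epsilon))$ calls, in expectation under rule (R), all its further iterates have primal gap at most $\epsilon$. Let $m_0$ be the first round with $2^{m_0}\geq2s^4B$. Under rule (D), round $m_0$ succeeds. Under rule (R), round $m_0+i$ fails with probability at most $2^{-i}$ by Markov's inequality, independently of the other rounds. The expected number of calls is then at most a constant times $\sum_{i\geq0}2^{m_0+i}2^{-i(i-1)/2}$. In both cases the total is $\cO(2^{m_0})=\cO(s^4B)$.
\end{proof}

\end{document}
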